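\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\op{\operatorname}
\def\G{\Gamma}
\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\R{\mathbb{R}}
\def\An{\op{Aut}(F_n)} \def\On{\op{Out}(F_n)}
\def\supp{\op{supp}} \def\Alt{\op{Alt}}
\def\ker{\op{Ker}}
\def\cG{\mathcal{G}} \def\cD{\mathcal{D}}

\begin{document}

\title[Higher coherence of poly-free groups]{Higher coherence and incoherence of poly-free subgroups of the automorphism groups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

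\begin{abstract}
Vidussi proved that $\An$ and $\On$ fail to be $m$--coherent for every $m$ below their virtual cohomological dimension, by showing that certain poly-free subgroups of length $d$ are not $(d-1)$--coherent. Kochloukova and Vidussi conjectured that this holds for every poly-free group of length $d$ with nonzero Euler characteristic. We disprove the conjecture in every length $d \geq 3$. In fact every poly-free group with nonzero Euler characteristic is a direct factor of a counterexample, and $\An$ and $\On$ contain counterexamples whose length is within an additive constant of the virtual cohomological dimension. In the opposite direction, we prove the conjecture, for arbitrary monodromy and with virtual fibrations over $\Z^k$ for every $k$, when all factors but the last have rank two. This gives infinitely many commensurability classes of witnesses to top-degree incoherence in $\An$ and $\On$, $n \geq 3$.
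\end{abstract}

\maketitle

\section{Introduction}

A group is {\em $m$--coherent} when none of its subgroups has type $F_m$ without having type $F_{m+1}$; a subgroup that violates this condition is called a {\em witness}. For $m=1$ this is the usual notion of coherence. We study it for {\em poly-free} groups of length $d$, that is, groups with a subnormal filtration $1 = G_0 \unlhd G_1 \unlhd \ldots \unlhd G_d = G$ whose factors $G_i/G_{i-1}$ are nontrivial finitely generated free groups. Such a group has cohomological dimension $d$, and its Euler characteristic is nonzero exactly when no factor is cyclic. The model case is the direct product $F_2^d$, in which the Stallings--Bieri groups are witnesses for all $m \leq d-1$.

In \cite[Theorem 1.1]{V23} Vidussi showed that the poly-free subgroups of $\An$ and $\On$ that arise from \cite{BKK02}, of lengths $d = 2n-2$ and $d = 2n-3$ respectively, behave like the model: they virtually map onto $\Z$ with kernel of type $F_{d-1}$ but not $FP_d(\Q)$. These lengths are the virtual cohomological dimensions of $\An$ and $\On$, so the degree of incoherence cannot be raised. What can be asked is how far the theorem extends beyond these particular subgroups. The expected answer, mentioned in \cite[Section 3]{V23} and stated in \cite[Conjecture 4.1]{KV24} (where it is formulated for poly-surface groups as well), is the following.

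\begin{conjecture*}[Kochloukova--Vidussi] A poly-free group of length $d$ with nonzero Euler characteristic fails to be $m$--coherent for every $0 \leq m \leq d-1$.
\end{conjecture*}

The conjecture holds when all the extensions involved have excessive homology, by \cite{KW22} for $d=2$ and \cite{KV23} in general. For $d=2$ it is a problem of Wise, which we do not address; see \cite{FLS26} for the incoherence of all finitely generated virtually RFRS groups of dimension two with positive second $L^2$--Betti number. Poly-free groups that do not virtually fiber are known \cite{KVW}, but this does not rule out witnesses of other kinds. Our main result rules out all of them.

\begin{restatable}{theorem}{mainthm}\label{thm:main} There is a poly-free group $\cG = F_N \rtimes (F_{2r} \rtimes F_2)$ of length $3$, with nonzero Euler characteristic, that has the following properties for every $d \geq 3$.
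\begin{enumerate}
\item Let $B$ be any poly-free group of length $d-3$ and let $\Bbbk$ be $\Z$ or $\Q$. Every subgroup of $\cG \times B$ of type $FP_{d-1}(\Bbbk)$ is of type $FP(\Bbbk)$. In particular the poly-free group $\cG \times B$, of length $d$, is $(d-1)$--coherent.
\item The group $\cG \times F_2^{d-3}$ is $m$--coherent if and only if $m \geq d-1$. It embeds in $\An$ and in $\On$ whenever $d \leq 2n - C$, where $C$ is an absolute constant.
\end{enumerate}
\end{restatable}

So the conjecture is false in every length $d \geq 3$, even for normal filtrations and for subgroups of $\On$. For $d=3$ the theorem says that all finitely presented subgroups of $\cG$ are of type $F_\infty$, although $b_3^{(2)}(\cG) > 0$.

The reason is that the top-dimensional $\ell^2$--homology of $\cG$ is only seen by subgroups that virtually contain the fiber.

\begin{restatable}{theorem}{vanthm}\label{thm:van} Let $B$ be poly-free of length $d-3 \geq 0$, and let $H \leq \cG \times B$ be a subgroup whose intersection with the normal subgroup $F_N$ has infinite index in $F_N$. Then $H_d(H;\ell^2H) = 0$.
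\end{restatable}

Here the homology is ordinary (unreduced) group homology, and no finiteness assumption is made on $H$. To prove this we let $Q = F_{2r} \rtimes F_2$ act on $F_N$ through an epimorphism onto the special automorphism group $\op{Aut}^+(F_N)$, and we choose the relators of $Q$ so that their Fox Jacobian enlarges the support of every nonzero chain. The enlargement comes from the Kazhdan constants of $\op{Aut}^+(F_N)$ found by Kaluba, Kielak and Nowak \cite{KKN21}.

Several earlier ideas enter the construction. A monodromy with property (T) was used in \cite{KVW} to obstruct virtual fibrations. The Jacobian is modelled on the parity checks of an expander code \cite{SS96} and on the injective non-square matrices over group rings of nonamenable groups in \cite{BK19}, and the presentation of $Q$ is in the spirit of \cite{Ri82}. The passage from Theorem \ref{thm:van} to Theorem \ref{thm:main} uses an argument of Jaikin-Zapirain and Linton \cite{JL25}; see \cite{F24} for the relation between top-degree vanishing and higher coherence among RFRS groups.

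The rank $N$ in Theorem \ref{thm:main} is very large. At the other extreme, the conclusion of \cite[Theorem 1.1]{V23} holds with no hypothesis on the monodromy, and with $\Z$ replaced by $\Z^k$.

\begin{restatable}{theorem}{secthm}\label{thm:sec} Let $G$ be a poly-free group of length $d \geq 1$ with nonzero Euler characteristic, such that $G_i/G_{i-1} \cong F_2$ for all $i<d$. For every $k \geq 1$, a finite-index subgroup of $G$ maps onto $\Z^k$ with kernel of type $F_{d-1}$ but not of type $FP_d(\Q)$. Moreover $G$ satisfies the conclusion of the conjecture.
\end{restatable}

\begin{corollary}\label{cor:aut} Let $n \geq 3$ and $2 \leq m \leq 2n-3$ (respectively $2 \leq m \leq 2n-4$). Then $\An$ (respectively $\On$) contains a poly-free group of length $m+1$ whose virtually coabelian subgroups of type $F_m$ but not $FP_{m+1}(\Q)$ fall into infinitely many abstract commensurability classes.
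\end{corollary}

These two statements are proved in Section \ref{sec:two}, by the perturbation method of \cite{KV23}. That section is independent of the others.

\section{Unitary representations of $F_N \rtimes \op{Aut}^+(F_N)$} \label{sec:rep}

In this section we isolate the one consequence of property (T) that we need. Write $K = F_N = \langle x_1,\ldots,x_N \rangle$, $\G = \op{Aut}^+(K)$ and $\Lambda = K \rtimes \G$. Groups act on the right, so that $\phi^{-1} k \phi = k^{\phi}$ in $\Lambda$ for $k \in K$, $\phi \in \G$. The alternating group $\Alt(N)$ is a subgroup of $\G$ by $x_i^{\sigma} = x_{i^\sigma}$, and we put $\tau = (13)(24)$. By a {\em transvection} we mean one of the automorphisms $x_i \mapsto x_i x_j^{\pm 1}$ or $x_i \mapsto x_j^{\pm 1} x_i$, $i \neq j$, that fix the remaining generators.

The lower bound for the Kazhdan constant in \cite[Sections 4.1 and 5.2]{KKN21} is of order $N^{-1/2}$. We use it in the following form.

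\begin{theorem}[Kaluba--Kielak--Nowak]\label{thm:kkn} There is a constant $\kappa$ such that the following holds for all $N \geq 7$. If $v$ is a vector in a unitary representation of $\G$ and $u$ is its orthogonal projection to the $\G$--invariant vectors, then
\[ \|v-u\| \leq \kappa \sqrt{N} \, \max \{ \|vs - v\| : s \text{ a transvection} \}. \]
\end{theorem}

The next lemma brings in the normal subgroup $K$; compare \cite[Section 6]{KNO19}.

\begin{lemma}\label{lem:trace} Let $V$ be a unitary representation of $\Lambda$ with no nonzero $K$--invariant vector, and let $u \in V$ be $\G$--invariant. Then $\|u\|^2 \leq 8 \|u x_1 - u\|^2$.
\end{lemma}

\begin{proof} Put $\epsilon = \|ux_1 - u\|$. The function $k \mapsto \langle uk,u \rangle$ on $K$ is $\G$--invariant. As $\G$ contains the inner automorphisms, $\op{tr}(T) = \langle uT,u \rangle$ is a trace on the von Neumann algebra generated by $K$ on $V$. As $\G$ is transitive on primitive elements, each of them moves $u$ by $\epsilon$.

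For $i = 1,2$ let $p_i$ be the projection onto the vectors fixed by $\langle x_j : j \neq i \rangle$; it lies in this von Neumann algebra. Every element $k$ of that free factor is the product of the primitive elements $x_i^{-1}$ and $x_i k$, so $\|uk - u\| \leq 2\epsilon$. Since $up_i$ is in the closed convex hull of these vectors $uk$, we get $\op{tr}(1-p_i) = \|u - up_i\|^2 \leq 4 \epsilon^2$. The two free factors generate $K$, hence $p_1 \wedge p_2 = 0$. By Kaplansky's formula $p_1$ is then equivalent to a subprojection of $1-p_2$, and
\[ \|u\|^2 = \op{tr}(p_1) + \op{tr}(1-p_1) \leq \op{tr}(1-p_2) + \op{tr}(1-p_1) \leq 8\epsilon^2. \qedhere \]
\end{proof}

Let $A = \langle x_3,\ldots,x_N \rangle$ and define
\[ \Delta = \{ \phi a \in \Lambda \ : \ \phi \in \G, \ a \in A, \ A^{\phi} = A, \ x_1^{\phi} = a x_1, \ x_2^{\phi} = x_2 \}. \]
This is a subgroup, since $(\phi a)(\psi b) = \phi\psi \, a^{\psi} b$ and $x_1^{\phi\psi} = a^{\psi} b x_1$.

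\begin{proposition}\label{prop:angle} If $N$ is large enough, there is a finite family $\cD$ of elements of $\Delta$, with repetitions allowed, such that $\Theta = \frac{1}{|\cD|} \sum_{\delta \in \cD} \delta^{-1}$ satisfies
\[ |\langle v_0 \Theta, w_0 \Theta \tau \rangle| \leq 10^{-14} \|v_0\| \|w_0\| \]
for all vectors $v_0,w_0$ in any unitary representation of $\Lambda$ with no nonzero $K$--invariant vector.
\end{proposition}

\begin{proof} Let $\Alt_{12}$ and $\Alt_{34}$ be the pointwise stabilizers of $\{1,2\}$ and $\{3,4\}$ in $\Alt(N)$, and let $\lambda_l$ be the transvection $x_1 \mapsto x_l x_1$. Choose a finite symmetric subset $S \subset \Delta$ that contains $\Alt_{12}$, the transvections involving only $x_3,\ldots,x_N$, and the elements $\lambda_l x_l$ for $l \geq 3$. In any unitary representation $T = \frac12 + \frac{1}{2|S|} \sum_{s \in S} s$ satisfies $0 \leq T \leq 1$. For a unit vector $v_0$ and $v = v_0 T^k$ we therefore have
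\[ \sum_{s \in S} \|vs - v\|^2 = 4|S| \, \langle v_0 T^{2k}(1-T), v_0 \rangle \leq \frac{4|S|}{2k+1}. \]
Fix $k$, depending only on $N$, such that the right side is at most $N^{-2}$. Then $\Theta = T^k$ is a rational convex combination of elements of $\Delta$, so it has the required form.

Let $v_0,w_0$ be unit vectors, $v = v_0\Theta$ and $w = w_0 \Theta\tau$. Both have norm at most $1$. The elements of $S$ move $v$ by at most $1/N$, and those of $\Alt_{34}$ move $w$ by at most $1/N$. Let $\bar v$ be the average of $v\sigma$ over $\sigma \in \Alt(N)$, and let $u$ be the common projection of $v$ and $\bar v$ to the $\G$--invariant vectors. We make three estimates, in which $\sigma$ is a uniformly random element of $\Alt(N)$.

First, with probability at least $1 - 4/N$ the set $\{1^\sigma,2^\sigma\}$ misses $\{3,4\}$. In that case $\sigma \in \Alt_{12} \Alt_{34}$, and $|\langle v\sigma,w \rangle - \langle v,w \rangle| \leq 2/N$. Hence
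\begin{equation}\label{eq:one} |\langle \bar v,w \rangle - \langle v,w \rangle| \leq 10/N. \end{equation}

Second, if $s$ is any transvection, then $\sigma s \sigma^{-1} \in S$ with probability at least $1-4/N$. Since $\|v\sigma s - v\sigma\| = \|v \sigma s\sigma^{-1} - v\|$, this gives $\|\bar v s - \bar v\| \leq 9/N$. By Theorem \ref{thm:kkn},
\begin{equation}\label{eq:two} \|\bar v - u\| \leq \eta := 9\kappa/\sqrt{N}. \end{equation}

Third, for $l \geq 3$ we have $\langle v \lambda_l x_l, u x_l \rangle = \langle v\lambda_l,u \rangle = \|u\|^2$, so $\langle v, ux_l \rangle$ is within $1/N$ of $\|u\|^2$. Now $\langle v\sigma, ux_1 \rangle = \langle v, u x_l \rangle$ with $l = 1^{\sigma^{-1}}$, and $l \geq 3$ with probability $1-2/N$. Thus $\langle \bar v, ux_1 \rangle$ is within $5/N$ of $\|u\|^2$. Together with (\ref{eq:two}) this gives $\|ux_1 - u\|^2 \leq 10/N + 2\eta$, and Lemma \ref{lem:trace} yields $\|u\|^2 \leq 80/N + 16\eta$.

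Combining the three estimates,
\[ |\langle v,w \rangle| \leq 10/N + \eta + (80/N + 16\eta)^{1/2}, \]
which tends to $0$ as $N \to \infty$.
\end{proof}

From now on $N \geq 7$ and $\cD$ are fixed as in Proposition \ref{prop:angle}.

\section{Supports of $\ell^2$--cycles} \label{sec:supp}

Throughout this section $P$ is any group with an epimorphism $\rho \colon P \to \G$, and $G = K \rtimes P$ is the corresponding semi-direct product. The kernel $R$ of $\rho$ commutes with $K$, and $G/R = \Lambda$. We fix a subgroup
\begin{equation}\label{eq:H} H \leq G \quad \text{with} \quad [K : H \cap K] = \infty. \end{equation}
Since $K$ is normal, all $K$--orbits in $X = H \backslash G$ are infinite. Our goal is Proposition \ref{prop:block}, which gives a linear map that halves the number of cycles while doubling their total support.

Let $W$ be the space of functions $f \in \ell^2 G$ that vanish outside finitely many cosets $Hg$, with the action $(fg)(y) = f(yg^{-1})$. This is the induced module $\ell^2H \otimes_{\Z H} \Z G$. We write $\supp f \subset X$ for the finite set of cosets on which $f$ is not identically zero, so that $\supp(fg) = (\supp f) g$. Put
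\[ M = H_1(K;W) = \Big\{ c = (c^1,\ldots,c^N) \in W^N \ : \ \sum_i c^i (x_i - 1) = 0 \Big\}. \]
The identity $(x_j - 1) q = q (x_j^{\rho(q)} - 1)$ shows that the usual action of $q \in P$ on $M$ is given, in terms of Fox derivatives, by
\begin{equation}\label{eq:act} (cq)^i = \sum_{j} c^j \, q \, \frac{\partial x_j^{\rho(q)}}{\partial x_i}. \end{equation}
In particular $R$ acts coordinatewise. The group $\Delta$ was chosen so that, for $\phi a \in \Delta$, two of the coordinates are simply translated:
\begin{equation}\label{eq:delta}
\begin{aligned} (cq)^1 &= c^1 q a, & (cq)^2 &= c^2 q & &\text{if } \rho(q) = \phi, \\
(cq)^1 &= c^3 q a, & (cq)^2 &= c^4 q & &\text{if } \rho(q) = \tau\phi. \end{aligned}
\end{equation}
We measure elements of $M$ by
\[ |c|_k = \Big| \bigcup_{i \leq k} \supp c^i \Big| \qquad (k = 6 \text{ or } k = N), \]
which is subadditive and $R$--invariant. We also need the $R$--invariant quantity
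\[ \mu(c) = \sum_{O} \min \big\{ |\supp c^1 \cap \supp c^3 \cap O|, \ |\supp c^2 \cap \supp c^4 \cap O| \big\}, \]
where $O$ runs over the $K$--orbits in $X$. The first lemma says that the supports of the coordinates overlap substantially after one of boundedly many changes of basis.

\begin{lemma}\label{lem:omega} There is a family $\Omega$ of $720$ elements of $\G$ such that, for all $c \in M$ and all lifts $\tilde\omega \in P$ of the elements $\omega \in \Omega$,
\[ |\supp (c\tilde\omega)^i| \leq |c|_6 \quad (1 \leq i \leq 4), \qquad \sum_{\omega \in \Omega} \mu(c \tilde\omega) \geq |c|_6. \]
\end{lemma}

\begin{proof} Put $k = x_4^{-1} x_2 x_3^{-1}$ and let $\nu \in \G$ be given by
\[ x_1 \mapsto k x_1, \qquad x_2 \mapsto x_4^{-1} x_2, \qquad x_3 \mapsto k, \qquad x_4 \mapsto x_4^{-1}, \]
the other generators being fixed. Let $\Omega = \Alt(6) \cup \Alt(6)\nu$. If $\rho(q) = \nu$, then (\ref{eq:act}) reads
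\begin{align*} (cq)^1 &= c^1 q k, & (cq)^2 &= (c^1+c^2+c^3) q x_4^{-1}, \\
(cq)^3 &= -(c^1+c^3) q k, & (cq)^4 &= -(c^1+c^2+c^3+c^4) q x_4^{-1}. \end{align*}
A lift of a permutation permutes the coordinates and translates all of them by the same element, so the first inequality follows.

Let $U$ be the set of points that lie in $\supp c^1$ but in none of $\supp c^2$, $\supp c^3$, $\supp c^4$. Then $Uqk$ lies in the supports of $(cq)^1$ and $(cq)^3$, and $Uqx_4^{-1}$ lies in those of $(cq)^2$ and $(cq)^4$. These two sets have the same number of points in each $K$--orbit, so $\mu(cq) \geq |U|$. Clearly also $\mu(c) \geq |\bigcap_{i \leq 4} \supp c^i|$. A point counted by $|c|_6$ either belongs to four of the first six supports, or belongs to one of them and misses three. As $\Alt(6)$ is $4$--transitive, the second inequality follows.
\end{proof}

Next we turn Proposition \ref{prop:angle} into a statement about supports. The difficulty is that $R$ may act nontrivially on $X$, so that $\Lambda$ need not act there. We avoid it by passing to pairs of points.

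\begin{lemma}\label{lem:mix} Let $E$ be a finite set and let $e \mapsto (\phi_e a_e, \phi'_e a'_e)$ be a map $E \to \cD \times \cD$ whose fibers all have the same positive size. For $e \in E$ let $y_e \in M$, and let $q_e,q'_e \in P$ satisfy $\rho(q_e) = \phi_e$ and $\rho(q'_e) = \tau\phi'_e$. For $i = 1,2$ put
\[ T_i = \bigcup_{e} \supp (y_e q_e)^i, \qquad T'_i = \bigcup_e \supp (y_e q'_e)^i, \]
and let $t = |T_1| + |T_2| + |T'_1| + |T'_2|$. Then
\[ \frac{1}{|E|} \sum_{e} \mu(y_e) \leq \frac{10^{-7}}{4} \, t. \]
\end{lemma}

\begin{proof} We may assume $t>0$. Let $Z = \{ (p,p') \in X \times X : p' \in pK \}$, with the action of $G$ given by $(p,p') \cdot qa = (pqa, p'q)$ for $q \in P$, $a \in K$. Then $\Lambda$ acts on $Z/R$. Suppose that $a \in K$ fixes the class of $(p,p')$, so that $(pa,p') = (pg,p'g)$ for some $g \in R$. As $g$ fixes $p'$ and commutes with $K$, it fixes $p$, whence $pa = p$. Thus all $K$--orbits in $Z/R$ are infinite, and Proposition \ref{prop:angle} applies to $\ell^2(Z/R)$.

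For a nonnegative $\xi \in \ell^2 Z$, let $\bar\xi \in \ell^2(Z/R)$ assign to each $R$--orbit the norm of the restriction of $\xi$ to it. This operation is equivariant and preserves norms, and $\langle \xi,\xi' \rangle \leq \langle \bar\xi, \bar\xi' \rangle$ by the Cauchy--Schwarz inequality.

For finite $U_1,U_2 \subset X$ let $\xi[U_1,U_2] \in \ell^2 Z$ take the value $(|U_1 \cap O| + |U_2 \cap O|)^{-1/2}$ on $(U_1 \cap O) \times (U_2 \cap O)$, for each $K$--orbit $O$, and vanish elsewhere. Then
\[ \|\xi[U_1,U_2]\|^2 \leq \tfrac14 (|U_1| + |U_2|), \qquad \xi[U_1,U_2] \cdot qa = \xi[U_1 qa, U_2 q]. \]
Put $\xi = \xi[T_1,T_2]$ and $\xi' = \xi[T'_1,T'_2]$, so that $\|\xi\| \|\xi'\| \leq t/8$.

Fix $e$ and write $g_e = q_e a_e$, $g'_e = q'_e a'_e$. By (\ref{eq:delta}), the sets
\[ U_1 = T_1 g_e^{-1}, \quad U_2 = T_2 q_e^{-1}, \quad U_3 = T'_1 (g'_e)^{-1}, \quad U_4 = T'_2 (q'_e)^{-1} \]
satisfy $\supp y_e^i \subset U_i$. Let $t_O = \sum_i |U_i \cap O|$, so that $\sum_O t_O = t$, and let $\mu_O$ be the contribution of $O$ to $\mu(y_e)$. Then
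\[ \langle \xi g_e^{-1}, \xi' (g'_e)^{-1} \rangle \geq \sum_{O : \, t_O > 0} \frac{|U_1 \cap U_3 \cap O| \, |U_2 \cap U_4 \cap O|}{t_O/2} \geq \sum_{O : \, t_O>0} \frac{2\mu_O^2}{t_O} \geq \frac{2\mu(y_e)^2}{t}. \]
The images of $g_e^{-1}$ and $(g'_e)^{-1}$ in $\Lambda$ are $(\phi_e a_e)^{-1}$ and $(\phi'_e a'_e)^{-1}\tau$. Passing to $Z/R$ and averaging over $e$, we obtain
\[ \frac{2}{t} \Big( \frac{1}{|E|} \sum_e \mu(y_e) \Big)^2 \leq \langle \bar\xi \Theta, \bar\xi' \Theta \tau \rangle \leq 10^{-14} \, \frac{t}{8}. \qedhere \]
\end{proof}

Lemma \ref{lem:mix} says that certain unions of supports are large. The next lemma says that a sum with free coefficients cannot cancel much of such a union. This is where square summability is used. The recursion in the proof is the standard one for effective resistances on a tree; a related use of it, to compute ranks, can be found in \cite{BLS11}. We call a family of elements of a group {\em free} if it is a basis of a free subgroup.

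\begin{lemma}\label{lem:hall} Let $E$ and $J$ be finite sets, let $(b_{e,j})_{e \in E, j \in J}$ be a free family in $G$, and let $f_e \in W$. Then
\[ \sum_{j} \Big| \bigcup_e \supp (f_e b_{e,j}) \Big| \leq \sum_e |\supp f_e| + \sum_j \Big| \supp \sum_e f_e b_{e,j} \Big|. \]
\end{lemma}

\begin{proof} Form the bipartite graph on $(E \times G) \sqcup (J \times G)$ in which $(e,g)$ is joined to $(j,g b_{e,j})$. A cycle would spell a nonempty reduced relation among the $b_{e,j}$, so this is a locally finite forest. The group $H$ acts freely on it by left multiplication. Define $f \in \ell^2(E \times G)$ by $f(e,g) = f_e(g)$. The sum of $f$ over the neighbors of $(j,g)$ is the value of $\sum_e f_e b_{e,j}$ at $g$.

Let $\mathcal{A}$ be the set of vertices $(e,g)$ with $Hg \in \supp f_e$. Let $\mathcal{B}$ be the set of vertices $(j,g)$ that have a neighbor in $\mathcal{A}$ and satisfy $Hg \notin \supp \sum_e f_e b_{e,j}$. The assertion of the lemma is that $|H \backslash \mathcal{B}| \leq |H \backslash \mathcal{A}|$. We work in the subforest spanned by $\mathcal{A} \cup \mathcal{B}$. Every $H$--translate of $f$ is supported on $\mathcal{A}$ and sums to zero around each vertex of $\mathcal{B}$, and at each vertex of $\mathcal{A}$ some translate is nonzero. In particular every vertex of $\mathcal{B}$ has at least two neighbors.

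For an edge joining $a \in \mathcal{A}$ to $b \in \mathcal{B}$, consider the tree that contains $a$ once this edge is deleted. Let $\varrho(a,b)$ be the infimum of the squared $\ell^2$--norms of the functions on the $\mathcal{A}$--vertices of this tree that equal $1$ at $a$ and sum to zero around each of its $\mathcal{B}$--vertices. Restricting a multiple of a translate of $f$ shows that $1 \leq \varrho(a,b) < \infty$. Put
\[ \varrho'(a,b) = \Big( \sum_{a' \sim b, \ a' \neq a} \varrho(a',b)^{-1} \Big)^{-1}. \]
This is the minimum of $\sum |z_{a'}|^2 \varrho(a',b)$ subject to $\sum z_{a'} = -1$, both sums being over the neighbors $a' \neq a$ of $b$. Minimizing separately on the branches at $a$ therefore gives
\[ \varrho(a,b) = 1 + \sum_{b' \sim a, \ b' \neq b} \varrho'(a,b'). \]
Give the edge $ab$ the $H$--invariant weight
\[ \frac{\varrho'(a,b)}{\varrho(a,b) + \varrho'(a,b)} = \frac{\varrho'(a,b)}{1 + \sum_{b' \sim a} \varrho'(a,b')} = \frac{\varrho(a,b)^{-1}}{\sum_{a' \sim b} \varrho(a',b)^{-1}}. \]
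By the second expression the weights at a vertex of $\mathcal{A}$ add up to less than $1$. By the third, those at a vertex of $\mathcal{B}$ add up to $1$. Summing over the finitely many $H$--orbits of edges gives $|H \backslash \mathcal{B}| \leq |H \backslash \mathcal{A}|$.
\end{proof}

\begin{proposition}\label{prop:block} There are an integer $D \geq 2$ and elements $\gamma_{e,j} \in \G$, for $1 \leq e \leq 2D$ and $1 \leq j \leq D$, independent of $P$ and $H$, with the following property. If $(b_{e,j})$ is a free family in $P$ with $\rho(b_{e,j}) = \gamma_{e,j}$, then for all $c_1,\ldots,c_{2D} \in M$
\[ \sum_{j=1}^{D} \Big| \sum_{e=1}^{2D} c_e b_{e,j} \Big|_6 \geq 2 \sum_{e=1}^{2D} |c_e|_6. \]
\end{proposition}

\begin{proof} Let $h = |\cD|^2$ and $D = 1440h$. Choose a map $e \mapsto (\phi_e a_e, \phi'_e a'_e)$ from $\{1,\ldots,2D\}$ to $\cD \times \cD$ with fibers of size $2880$. Partition $\{1,\ldots,D\}$ into sets $J_\omega$, $J'_\omega$ ($\omega \in \Omega$) of size $h$, and define
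\[ \gamma_{e,j} = \omega \phi_e \quad (j \in J_\omega), \qquad \gamma_{e,j} = \omega \tau \phi'_e \quad (j \in J'_\omega). \]

Put $s = \sum_e |c_e|_6$ and suppose that the left side of the inequality is less than $2s$; in particular $s>0$. By Lemma \ref{lem:omega} there is $\omega \in \Omega$ such that the elements $y_e = c_e \tilde\omega$ satisfy $\sum_e \mu(y_e) \geq s/720$. For $i = 1,2$ put $T_{i,j} = \bigcup_e \supp (c_e b_{e,j})^i$.

Fix $i \in \{1,2\}$ and let $J$ be $J_\omega$ or $J'_\omega$. For fixed $e$ the elements $b_{e,j}$, $j \in J$, lie in one coset of $R$, and $R$ acts coordinatewise. Hence $(c_e b_{e,j})^i = f_e b_{e,j}$ for some $f_e \in W$ that does not depend on $j \in J$. By (\ref{eq:delta}), $f_e$ is a translate of one of the first four coordinates of $y_e$, so $|\supp f_e| \leq |c_e|_6$ by Lemma \ref{lem:omega}. Lemma \ref{lem:hall} now gives $\sum_{j \in J} |T_{i,j}| \leq 3s$.

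It follows that there are $j \in J_\omega$ and $j' \in J'_\omega$ with
\[ |T_{1,j}| + |T_{2,j}| + |T_{1,j'}| + |T_{2,j'}| \leq 12s/h. \]
Apply Lemma \ref{lem:mix} with $q_e = \tilde\omega^{-1} b_{e,j}$ and $q'_e = \tilde\omega^{-1} b_{e,j'}$. We get
\[ \frac{s}{720 \cdot 2880 \, h} \leq 3 \cdot 10^{-7} \, \frac{s}{h}, \]
which is false, since $3 \cdot 720 \cdot 2880 = 6220800 < 10^7$.
\end{proof}

\section{Poly-free subgroups of $\An$ and $\On$ with no top-degree witness} \label{sec:poly}

We now realize an iterate of Proposition \ref{prop:block} as a Fox Jacobian. Take a finitely generated free group $L_0$ with an epimorphism $\rho \colon L_0 \to \G$, and put
\[ L = L_0 * \langle \alpha,\beta \rangle, \qquad F = L * \langle z_1,\ldots,z_D \rangle. \]
Extend $\rho$ to $F$ by sending the new free generators to $1$, and let $r$ be the rank of $F$. Choose a sequence $(u_i)_{i \geq 1}$ in $L_0$ such that $\rho(u_i)$ takes every value in $\G$ infinitely often, and let $\mathcal{S}$ consist of the elements $\alpha^i \beta u_i \alpha^{-i} \in L$. The conjugates of $L_0 * \langle \beta \rangle$ by the powers of $\alpha$ generate their free product, so $\mathcal{S}$ is a free family. Every element of $\G$ has infinitely many lifts in $\mathcal{S}$.

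\begin{lemma}\label{lem:words} There are elements $a_1,\ldots,a_{2r} \in F \cap \ker\rho$ with the following property. Let $P$ be any group containing $F$ to which $\rho$ extends, let $H$ be as in (\ref{eq:H}), and let $c_1,\ldots,c_{2r} \in M$. Then
\[ \sum_{j=1}^D \Big| \sum_{l=1}^{2r} c_l \frac{\partial a_l}{\partial z_j} \Big|_N \geq 4 \sum_{l=1}^{2r} |c_l|_N. \]
\end{lemma}

\begin{proof} We first construct, by induction on $k \geq 0$, a family of $2^k D$ elements $w_e \in F \cap \ker\rho$ that forms a free family together with all but finitely many members of $\mathcal{S}$, and such that
\begin{equation}\label{eq:iter} \sum_{j=1}^D \Big| \sum_e c_e \frac{\partial w_e}{\partial z_j} \Big|_6 \geq 2^k \sum_e |c_e|_6 \end{equation}
for all $P$, $H$ and all $c_e \in M$. For $k=0$ take $z_1,\ldots,z_D$.

Given the family for $k$, divide it into $2^k$ blocks of size $D$. We replace each block $v_1,\ldots,v_D$ by the $2D$ words
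\[ w_e = s_{e,1} v_1 s_{e,2} v_2 \cdots s_{e,D} v_D s_{e,0}, \qquad 1 \leq e \leq 2D. \]
Here the $s_{e,i}$, over all blocks, are distinct members of the cofinite part of $\mathcal{S}$ given by the induction hypothesis. Let $b_{e,i} = s_{e,1} v_1 \cdots v_{i-1} s_{e,i}$ be the prefix that precedes $v_i$. We choose the $s_{e,i}$ successively so that $\rho(b_{e,i}) = \gamma_{e,i}$ and $\rho(w_e) = 1$. Replacing $s_{e,i}$ by $b_{e,i}$ and $s_{e,0}$ by $w_e$ is a sequence of Nielsen transformations. So the $b_{e,i}$, the $w_e$ and the remaining members of that cofinite part form a free family. As the elements of $L$ have zero derivative with respect to $z_j$, we have in each block
\[ \sum_e c_e \frac{\partial w_e}{\partial z_j} = \sum_{i=1}^D \Big( \sum_e c_e b_{e,i} \Big) \frac{\partial v_i}{\partial z_j}. \]
The induction hypothesis, followed by Proposition \ref{prop:block} in each block, gives (\ref{eq:iter}) for $k+1$.

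The group $F$ does not change with $k$. So we may take $k \geq 2$ with $2^k D \geq 2rN$ and label $2rN$ of the words as $w_{l,i}$, for $1 \leq l \leq 2r$ and $1 \leq i \leq N$. Choose $g_i \in L$ such that $\rho(g_i)$ is an even permutation taking $x_i$ to $x_1$, and put
\[ a_l = \prod_{i=1}^N g_i w_{l,i} g_i^{-1}. \]
Then $\partial a_l/\partial z_j = \sum_i p_{l,i} \, \partial w_{l,i}/\partial z_j$, where $p_{l,i}$ is the prefix that precedes $w_{l,i}$, and $\rho(p_{l,i}) = \rho(g_i)$. The first coordinate of $c_l p_{l,i}$ is a translate of $c_l^i$, so $\sum_i |c_l p_{l,i}|_6 \geq |c_l|_N$. Apply (\ref{eq:iter}) with coefficient $c_l p_{l,i}$ at $w_{l,i}$ and coefficient zero at the unlabelled words, and use $|\cdot|_N \geq |\cdot|_6$.
\end{proof}

We can now define the group. Let $Y$ be the basis of $F$ used above, so that $|Y| = r$ and $z_j \in Y$. Let $F'$ be a second copy of $F$, whose elements we mark with a prime. Index the $2r$ words of Lemma \ref{lem:words} as $a_{y,t}$, with $y \in Y$ and $t \in \{t_1,t_2\}$. Let $Q$ be the group with generators $Y \cup Y' \cup \{t_1,t_2\}$ and relators
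\begin{equation}\label{eq:rel} \mathsf{r}_{y,t} = a'_{y,t} \, y \, t \, y^{-1} t^{-1}, \qquad \mathsf{r}'_{y,t} = a_{y,t} \, y' \, t^{-1} (y')^{-1} t. \end{equation}
Consider the automorphisms of $F * F'$ given by
\[ \Phi_t \colon \ y \mapsto a'_{y,t} y, \ \ y' \mapsto y', \qquad\qquad \Psi_t \colon \ y \mapsto y, \ \ y' \mapsto a_{y,t} y'. \]
The relators say precisely that $t \Psi_t(v) t^{-1} = \Phi_t(v)$ for all $v \in Y \cup Y'$. Therefore
\[ Q = (F * F') \rtimes \langle t_1,t_2 \rangle \cong F_{2r} \rtimes F_2, \]
and in particular $F$ and $F'$ are subgroups of $Q$. Setting $\rho(y') = \rho(y)$ and $\rho(t_1) = \rho(t_2) = 1$ defines an epimorphism $\rho \colon Q \to \G$, and we let
\[ \cG = K \rtimes Q. \]
It has the normal filtration $1 \unlhd K \unlhd K \rtimes (F*F') \unlhd \cG$, and $\chi(\cG) = -(N-1)(2r-1) \neq 0$.

\vanthm*

\begin{proof} Use the notation of Section \ref{sec:supp} with $P = Q \times B$, where $\rho$ is trivial on $B$, so that $G = \cG \times B$. The groups $K$, $Q$ and $B$ have cohomological dimensions $1$, $2$ and $d-3$. Shapiro's lemma and the Lyndon--Hochschild--Serre spectral sequence in the top degree give
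\[ H_d(H;\ell^2H) \cong H_d(G;W) \cong H_{d-1}(Q \times B;M) \cong H_{d-3}(B;H_2(Q;M)). \]
So it suffices to show that the presentation complex of $Q$ has no nonzero $2$--cycle with coefficients in $M$.

Let $c_{y,t}$ and $c'_{y,t} \in M$ be the coefficients of $\mathsf{r}_{y,t}$ and $\mathsf{r}'_{y,t}$ in such a cycle, and put $s = \sum |c_{y,t}|_N$ and $s' = \sum |c'_{y,t}|_N$. By (\ref{eq:rel}) we have $\partial \mathsf{r}'_{y,t}/\partial z_j = \partial a_{y,t}/\partial z_j$. The derivative $\partial \mathsf{r}_{y,t}/\partial z_j$ vanishes unless $y = z_j$, in which case its image in $\Z Q$ is $a'_{z_j,t} - t$. The cycle condition at the generator $z_j$ is thus
\[ \sum_{y,t} c'_{y,t} \frac{\partial a_{y,t}}{\partial z_j} = \sum_{t} c_{z_j,t} \, (t - a'_{z_j,t}). \]
Both $t$ and $a'_{z_j,t}$ belong to $R$, which preserves $|\cdot|_N$. Summing over $j$ and using Lemma \ref{lem:words}, we find $4s' \leq 2s$. In the same way the condition at $z'_j$ is
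\[ \sum_{y,t} c_{y,t} \frac{\partial a'_{y,t}}{\partial z'_j} = \sum_t c'_{z_j,t} \, (t^{-1} - a_{z_j,t}), \]
and Lemma \ref{lem:words}, applied to the copy $F' \leq P$, gives $4s \leq 2s'$. Hence $s = s' = 0$ and the cycle is zero.
\end{proof}

The following is the argument of Jaikin-Zapirain and Linton \cite{JL25} mentioned in the Introduction. We include it in the form in which we use it.

\begin{lemma}\label{lem:fp} Let $\Bbbk$ be $\Z$ or $\Q$. Let $H$ be a locally indicable group of cohomological dimension at most $d$ and of type $FP_{d-1}(\Bbbk)$. If $H_d(H;\ell^2H) = 0$, then $H$ is of type $FP(\Bbbk)$.
\end{lemma}

\begin{proof} Take a resolution $0 \to C_d \to C_{d-1} \to \ldots \to C_0 \to \Bbbk \to 0$ over $\Bbbk H$, with $C_i$ finitely generated free for $i<d$ and $C_d$ projective. Let $\mathcal{N} \subset \ell^2H$ be the group von Neumann algebra and $\mathcal{U}$ the algebra of affiliated operators, which is an Ore localization of $\mathcal{N}$ \cite[Chapter 8]{Lu02}. Locally indicable groups satisfy the strong Atiyah conjecture \cite{JLA20}, so there is a division ring $\mathbb{D}$ with $\Bbbk H \subset \mathbb{D} \subset \mathcal{U}$.

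The map $V \otimes_{\Bbbk H} C_d \to V \otimes_{\Bbbk H} C_{d-1}$ is injective for $V = \ell^2H$ by hypothesis. Since $C_d$ is flat, it is injective for $V = \mathcal{N}$. By localization it is injective for $V = \mathcal{U}$, and by flatness again for $V = \mathbb{D}$. Hence $\mathbb{D} \otimes C_d$ is finite dimensional. Write $C_d$ as a direct summand of a free module $\bigoplus_I \Bbbk H$. Its $\mathbb{D}$--span in $\bigoplus_I \mathbb{D}$ is finite dimensional, so it involves only finitely many coordinates. Thus $C_d$ is a direct summand of a finitely generated free module.
\end{proof}

We have all the ingredients for the main result.

\mainthm*

\begin{proof} (1) Let $H \leq \cG \times B$ be of type $FP_{d-1}(\Bbbk)$. As a subgroup of a poly-free group of length $d$, it is locally indicable and has cohomological dimension at most $d$. If $H \cap K$ has infinite index in $K$, then $H$ is of type $FP(\Bbbk)$ by Theorem \ref{thm:van} and Lemma \ref{lem:fp}.

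Otherwise $H \cap K$ is a finitely generated free group. Then, for every $m$, the group $H$ is of type $FP_m(\Bbbk)$ if and only if $H/(H \cap K)$ is \cite[Proposition 2.7]{Bi81}. This quotient embeds in $Q \times B$, which has cohomological dimension $d-1$. Being of type $FP_{d-1}(\Bbbk)$, the quotient is of type $FP(\Bbbk)$, and so is $H$.

Finally, a subgroup of type $F_{d-1}$ is finitely presented, because $d \geq 3$, and we have just shown that it is of type $FP$. It is therefore of type $F_\infty$.

(2) By the proof of (1), the group $\cG \times F_2^{d-3}$ is $m$--coherent for all $m \geq d-1$. It contains $K \times \langle z_1,z_2 \rangle \times F_2^{d-3}$, hence $F_2^{d-1}$, so it is not $m$--coherent for $m \leq d-2$.

The holomorph $\op{Hol}(F_k) = F_k \rtimes \op{Aut}(F_k)$ embeds in $\op{Aut}(F_{k+1})$, with $F_k$ acting by multiplication on the last generator. Since
\[ \cG \leq \op{Hol}(F_N) \times Q \leq \op{Hol}(F_N) \times \op{Hol}(F_{2r}) \times F_2, \]
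we have $\cG \leq \op{Aut}(F_{n_0})$ for $n_0 = N + 2r + 4$. Put $C = 2n_0 + 2$. If $3 \leq d \leq 2n - C$, then $k = n - n_0 - 1$ satisfies $k \geq 2$ and $d-3 \leq 2k-3$. As $F_2^{2k-3} \leq \op{Aut}(F_k)$ (see \cite[Section 1]{V23}), we get
\[ \cG \times F_2^{d-3} \leq \op{Aut}(F_{n_0}) \times \op{Aut}(F_k) \leq \op{Aut}(F_{n-1}), \]
and the last group embeds in both $\An$ and $\On$.
\end{proof}

\begin{remark} Property (T) in a single rank would not suffice for this proof. The constants lost in Section \ref{sec:supp} do not depend on $N$, and we overcome them by letting $N$ grow. For this, Equation (\ref{eq:two}) requires the Kazhdan constant of $\G$, multiplied by $N$, to tend to infinity. We have not tried to optimize $N$ or $r$.
\end{remark}

\section{Poly-free groups with factors of rank two} \label{sec:two}

In rank two the automorphism group has many virtual characters that are nontrivial on the inner automorphisms, and this reverses the conclusion. For $k=1$ the next lemma is due to Kropholler and Walsh \cite{KW22}.

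\begin{lemma}\label{lem:aut2} For every $k \geq 1$ there are a finite-index subgroup $A_k \leq \op{Aut}(F_2)$ and a homomorphism $A_k \to \Z^k$ under which $A_k \cap \op{Inn}(F_2)$ has finite-index image.
\end{lemma}

\begin{proof} By \cite[Lemma 4.1 and the proof of Theorem 1.2]{V23}, the finite-index subgroup $P_4/Z(P_4)$ of $\op{Aut}(F_2)$, where $P_4$ is the pure braid group, has a strand-forgetting epimorphism onto $F_2$ under which its subgroup of inner automorphisms has image of index at most $2$. Let $A_k$ be the preimage of a finite-index subgroup of $F_2$ of rank at least $k$, and map the latter onto $\Z^k$.
\end{proof}

The following observation lets us treat subnormal filtrations.

\begin{lemma}\label{lem:finite} A finitely generated group has only finitely many finitely generated normal subgroups with quotient $F_2$.
\end{lemma}

\begin{proof} The group has finitely many epimorphisms onto limit groups such that every homomorphism to $F_2$ factors through one of them \cite{Se01}. A finitely generated normal subgroup of infinite index in a nonabelian limit group is trivial \cite{BH07}. So each subgroup in question is the kernel of one of these epimorphisms.
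\end{proof}

We use the BNSR invariants $\Sigma^m(G)$ of groups of type $F$, regarded as cones of nonzero real characters, with $\Sigma^0(G)$ the set of all nonzero characters. We need two facts.
\begin{itemize}
\item[(a)] The set $\Sigma^m(G)$ is open. A normal subgroup with abelian quotient is of type $F_m$ if and only if all nonzero characters vanishing on it lie in $\Sigma^m(G)$ \cite{BR88,R88}.
\item[(b)] Let $G$ be an HNN extension of $\Pi$ whose stable letter induces an automorphism of a subgroup $\Pi' \leq \Pi$. A character of $G$ whose restrictions lie in $\Sigma^m(\Pi)$ and $\Sigma^{m-1}(\Pi')$ lies in $\Sigma^m(G)$ \cite[Lemma 3.2]{KV23}.
\end{itemize}

\secthm*

\begin{proof} By Lemma \ref{lem:finite}, the group $G_{d-1}$ has finitely many subnormal filtrations of length $d-1$ with all factors $F_2$. Conjugation by $G$ permutes them, so a finite-index subgroup $G' \leq G$ normalizes every $G_i$. Write $G'_i = G' \cap G_i$. For $i<d$, the action of $G'$ on $G_i/G_{i-1}$ is a homomorphism $G' \to \op{Aut}(F_2)$ that kills $G'_{i-1}$ and takes $G'_i$ to a finite-index subgroup of $\op{Inn}(F_2)$. After shrinking $G'$, Lemma \ref{lem:aut2} gives homomorphisms
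\[ \psi_i \colon G' \to \Z^k, \qquad \psi_i(G'_{i-1}) = 0, \qquad [\Z^k : \psi_i(G'_i)] < \infty, \]
that factor through these actions. Shrinking $G'$ again we get such a map for $i = d$ too, since $G/G_{d-1}$ is free nonabelian.

We claim that there are positive integers $t_1,\ldots,t_d$ such that, for each $i$ and each nonzero linear form $\lambda$ on $\R^k$, the map $\varphi_i = t_1\psi_1 + \ldots + t_i \psi_i$ satisfies $(\lambda \circ \varphi_i)|_{G'_i} \in \Sigma^{i-1}(G'_i)$. Take $t_1 = 1$. Suppose that $t_1,\ldots,t_i$ have been chosen, and write $G'_{i+1} = G'_i \rtimes \langle s_1,\ldots,s_p \rangle$, where the $s_j$ form a free basis.

Given a unit linear form $\lambda_0$, choose $j$ with $\lambda_0(\psi_{i+1}(s_j)) \neq 0$ and let $\Pi = G'_i \rtimes \langle s_j \rangle$. The restriction of $\lambda_0 \circ \psi_{i+1}$ to $\Pi$ has kernel $G'_i$, so it lies in $\Sigma^i(\Pi)$. By openness, so does the restriction of $\lambda \circ (\psi_{i+1} + t^{-1}\varphi_i)$, for all $\lambda$ near $\lambda_0$ and all large $t$. On $G'_i$ this character equals $t^{-1} \lambda \circ \varphi_i$, which is in $\Sigma^{i-1}(G'_i)$. Adjoining the other stable letters one at a time and using (b), we see that its restriction to $G'_{i+1}$ lies in $\Sigma^i(G'_{i+1})$. By compactness of the unit sphere one integer $t = t_{i+1}$ works for all $\lambda$, which proves the claim.

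The image of $\varphi_d$ has rank $k$, and by (a) its kernel is of type $F_{d-1}$. If the kernel were of type $FP_d(\Q)$, then so would be the kernel of any epimorphism $G' \to \Z$ that factors through $\varphi_d$. This is impossible because $b_d^{(2)}(G') = |\chi(G')| \neq 0$; see \cite[Theorem 7.2(5)]{Lu02} and \cite[Section 4]{KV24}. For the last assertion, apply what we have proved to $G_{m+1}$ for each $0 \leq m \leq d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}] Let $G = (E_1 \times \ldots \times E_m) \rtimes \mathbb{F}_2$, where each $E_i$ is a copy of $F_2$ and $\mathbb{F}_2 \leq \op{Aut}(F_2)$ is the free subgroup of \cite[Section 3]{V23}, which meets $\op{Inn}(F_2)$ trivially and acts diagonally. By \cite{BKK02} and \cite[Section 3]{V23}, the group $G$ embeds in $\An$ for $m \leq 2n-3$ and in $\On$ for $m \leq 2n-4$.

Apply the proof of Theorem \ref{thm:sec} to the filtration by the subgroups $E_1 \times \ldots \times E_i$, and let $H_k$ be the kernel of the resulting map $\varphi \colon G' \to \Z^k$. It is of type $F_m$ but not $FP_{m+1}(\Q)$. On $G' \cap E_i$ we have $\varphi = t_i\psi_i$, so $\varphi(G' \cap E_i)$ has rank $k$. Let $H$ be any finite-index subgroup of $H_k$. We show that the isomorphism type of $H$ determines $k$.

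Put $L_i = H \cap E_i$, a nonabelian free normal subgroup of $H$. We first check that the centralizer in $G$ of any nontrivial $U \unlhd L_i$ is $\prod_{j \neq i} E_j$. An automorphism of $F_2$ that fixes a nonabelian subgroup pointwise also fixes its normalizer, because its centralizer is trivial. It fixes every finite-index overgroup too, because roots are unique. In the chain
\[ U \leq L_i \leq H_k \cap E_i \leq G' \cap E_i \leq E_i \]
each term is normal or of finite index in the next. So an element centralizing $U$ centralizes $E_i$, and hence lies in $\prod_{j \neq i} E_j$.

Now let $U_1,\ldots,U_m$ be pairwise commuting nontrivial normal subgroups of $H$. None of them centralizes all the $L_i$, so each meets some $L_i$ nontrivially. Two nontrivial normal subgroups of $L_i$ never commute, so after reordering $U_i \cap L_i \neq 1$ for all $i$. Then $U_i$ centralizes $U_j \cap L_j$ for every $j \neq i$, and since $m \geq 2$ this forces $U_i \leq L_i$. Therefore the subgroup $\prod L_i$ is determined by the abstract group $H$.

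The quotient $H/\prod L_i$ has the normal subgroup $(H \cap \prod E_i)/\prod L_i$. Up to finite kernels and finite index this is the kernel of the sum map $\bigoplus_i \varphi(G' \cap E_i) \to \Z^k$, so it is virtually polycyclic of Hirsch length $k(m-1)$. The quotient by it is a finite-index subgroup of $\mathbb{F}_2$. Hence it is the largest amenable normal subgroup of $H/\prod L_i$, and $k(m-1)$ is an invariant of $H$. The groups $H_k$ are thus pairwise noncommensurable.
\end{proof}

Our counterexamples concern the top degree, and they do not cover the poly-surface case of the conjecture. Together with the gap between the ranks in Theorems \ref{thm:main} and \ref{thm:sec}, this leaves the following.

\begin{question} Can a poly-free group of length $d \geq 4$ with nonzero Euler characteristic be $(d-2)$--coherent? Can one take $N=3$ in Theorem \ref{thm:main}?
\end{question}

\begin{thebibliography}{KNO19}

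\bibitem[BK19]{BK19} L. Bartholdi, {\em Amenability of groups is characterized by Myhill's theorem}, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019), 3191--3197.

\bibitem[BKK02]{BKK02} M. Bestvina, M. Kapovich and B. Kleiner, {\em Van Kampen's embedding obstruction for discrete groups}, Invent. Math. 150 (2002), 219--235.

\bibitem[Bi81]{Bi81} R. Bieri, {\em Homological dimension of discrete groups}, second edition, Queen Mary College Mathematics Notes, 1981.

\bibitem[BR88]{BR88} R. Bieri and B. Renz, {\em Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988), 464--497.

\bibitem[BLS11]{BLS11} C. Bordenave, M. Lelarge and J. Salez, {\em The rank of diluted random graphs}, Ann. Probab. 39 (2011), 1097--1121.

\bibitem[BH07]{BH07} M. R. Bridson and J. Howie, {\em Normalisers in limit groups}, Math. Ann. 337 (2007), 385--394.

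\bibitem[F24]{F24} S. P. Fisher, {\em On the cohomological dimension of kernels of maps to $\Z$}, arXiv:2403.18758.

\bibitem[FLS26]{FLS26} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, {\em Coherent RFRS groups}, arXiv:2603.16763.

\bibitem[JL25]{JL25} A. Jaikin-Zapirain and M. Linton, {\em On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) 201 (2025).

\bibitem[JLA20]{JLA20} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, {\em The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376 (2020), 1741--1793.

\bibitem[KKN21]{KKN21} M. Kaluba, D. Kielak and P. W. Nowak, {\em On property (T) for $\An$ and $\op{SL}_n(\Z)$}, Ann. of Math. (2) 193 (2021), 539--562; arXiv:1812.03456.

\bibitem[KNO19]{KNO19} M. Kaluba, P. W. Nowak and N. Ozawa, {\em $\op{Aut}(\mathbb{F}_5)$ has property (T)}, Math. Ann. 375 (2019), 1169--1191.

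\bibitem[KV23]{KV23} D. H. Kochloukova and S. Vidussi, {\em Higher dimensional algebraic fiberings of group extensions}, J. Lond. Math. Soc. (2) 108 (2023); arXiv:2205.05246.

\bibitem[KV24]{KV24} D. H. Kochloukova and S. Vidussi, {\em Finiteness properties of algebraic fibers of group extensions}, with an appendix by M. Boggi, arXiv:2404.01447.

\bibitem[KVW]{KVW} R. Kropholler, S. Vidussi and G. Walsh, {\em Virtual algebraic fibrations of surface-by-surface groups and orbits of the mapping class group}, arXiv:2103.06930.

\bibitem[KW22]{KW22} R. Kropholler and G. Walsh, {\em Incoherence and fibering of many free-by-free groups}, Ann. Inst. Fourier 72 (2022); arXiv:1910.09601.

\bibitem[Lu02]{Lu02} W. L\"uck, {\em $L^2$--invariants: theory and applications to geometry and $K$--theory}, Springer, 2002.

\bibitem[R88]{R88} B. Renz, {\em Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt, 1988.

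\bibitem[Ri82]{Ri82} E. Rips, {\em Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\bibitem[Se01]{Se01} Z. Sela, {\em Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001), 31--105.

\bibitem[SS96]{SS96} M. Sipser and D. A. Spielman, {\em Expander codes}, IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\bibitem[V23]{V23} S. Vidussi, {\em Higher incoherence of the automorphism groups of a free group}, arXiv:2311.05118.

\end{thebibliography}

\end{document}
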